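\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\fr}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\po}{\mathbb{P}}
\newcommand{\sk}{\mathfrak{s}(\kappa)}
\newcommand{\bk}{\mathfrak{b}(\kappa)}
\newcommand{\dk}{\mathfrak{d}(\kappa)}
\newcommand{\rk}{\mathfrak{r}(\kappa)}
\newcommand{\uk}{\mathfrak{u}(\kappa)}
\newcommand{\ik}{\mathfrak{i}(\kappa)}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\OB}{OB}
\DeclareMathOperator{\seq}{seq}

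\title{On the Reaping and Ultrafilter Numbers at a Measurable Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa<\theta<\lambda$ be regular cardinals. Starting from a model of GCH in which $\kappa$ is $H(\lambda^+)$-strong, we construct a generic extension in which $\kappa$ is measurable, $\rk=\theta$ and $\uk=\lambda$. Thus the Goldstern--Shelah inequality $\mathfrak r<\mathfrak u$ is consistent at a measurable cardinal, with any two regular values.
\end{abstract}

\section{Introduction}

The reaping number and the ultrafilter number both count how many sets are needed to decide every subset of a cardinal. Let $\kappa$ be regular. A set $X$ \emph{splits} $B\in[\kappa]^\kappa$ if $B\cap X$ and $B\setminus X$ are both unbounded in $\kappa$. A subfamily of $[\kappa]^\kappa$ is \emph{reaping} if no single set splits all its members, and $\rk$ is the least size of a reaping family. The ultrafilter number $\uk$ is the least size of a base for a uniform ultrafilter on $\kappa$. As in \cite{FM}, $\ik$ is the least size of a maximal independent family, where independence means that all finite Boolean combinations have size $\kappa$. Clearly $\rk\le\uk,\ik\le 2^\kappa$. We write $\sk,\bk,\dk$ for the splitting, bounding and dominating numbers, and $\subseteq^*$ for inclusion modulo a bounded set.

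M. Goldstern and S. Shelah \cite{GoSh} proved that $\mathfrak r(\aleph_0)<\mathfrak u(\aleph_0)$ is consistent. For a strongly inaccessible $\kappa$, D. Raghavan and S. Shelah \cite{RS1,RS2} proved
\begin{equation}\label{eq-RS}
\sk\le\bk\le\dk\le\rk ,
\end{equation}
and there are two main methods for making $\rk$ smaller than $2^\kappa$. The first iterates generalized Mathias forcing over a supercompact cardinal \cite{GaSh,BFFM}. It produces an ultrafilter generated by a tower, and then $\rk=\uk$ \cite{BeGo}. The second is due to O. Ben-Neria and S. Garti \cite{BNGa}, and builds on the analysis of extender based Radin forcing by O. Ben-Neria and M. Gitik \cite{BNGi}. T. Benhamou and G. Goldberg \cite{BeGo} showed that it can keep $\kappa$ measurable (see also \cite{Be}), and computed the four invariants in \eqref{eq-RS}. To our knowledge, $\uk$ has not been computed in these models, and the consistency of $\rk<\uk$ at a strongly inaccessible cardinal has remained open. We prove the following.

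\begin{theorem}\label{thm-forcing}
Assume GCH. Let $\kappa<\theta<\lambda$ be regular cardinals, and let $j:V\to M$ be an elementary embedding with critical point $\kappa$ such that $j(\kappa)>\lambda$, ${}^\kappa M\subseteq M$ and $H(\lambda^+)\subseteq M$. Then there is a forcing extension, in which all regular cardinals $\ge\kappa$ remain regular, where $\kappa$ is measurable and
\[
\sk=\bk=\dk=\rk=\theta\ <\ \uk=\ik=2^\kappa=\lambda .
\]
\end{theorem}

For example, a $(\kappa+3)$-strong cardinal suffices for a measurable $\kappa$ with $\rk=\kappa^+$ and $\uk=\kappa^{++}$. The lower bounds for $\uk$ and $\ik$ go through a theorem of ZFC.

\begin{theorem}\label{thm-zfc}
Let $\kappa$ be strongly inaccessible and let $\chi=\min\{\uk,\ik\}$. If $\chi<2^\kappa$, then there is a reaping family of size $\chi$ which consists of stationary sets.
\end{theorem}

Let us describe the construction. Its starting point is the key idea of \cite{BNGi}. Suppose that $\delta$ is a \emph{local repeat point} of a sequence of extenders. Then the part of the extender based Radin forcing with coordinates below $\delta$ is a copy of the forcing for the first $\delta$ extenders. The $\delta$-th extender measures the sets added by this part, and the coordinate $\delta$ adds a set $k_\delta$ which generates the measure. If the length of the sequence is a limit of $\theta$ local repeat points, then the corresponding sets $k_\delta$ form a reaping family. This is how \cite{BNGa} makes $\rk$ small.

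One might now try to make $\uk$ large by adding sets which split everything in a given small family. This cannot work, since the family may contain the sets $k_\delta$. These sets are nonstationary, however, and by Theorem \ref{thm-zfc} it is enough to split small families of \emph{stationary} sets. A stationary set in the extension is seen by cofinally many of the extenders. We therefore attach a label $x_\tau\subseteq\lambda$ to the $\tau$-th extender, for $\tau<\lambda^+$, so that every set in $[\lambda]^\lambda$ is split by all sufficiently late labels. Each $\gamma<\lambda$ gives a generic set $X_\gamma\subseteq\kappa$, which is large for the $\tau$-th extender exactly when $\gamma\in x_\tau$. The forcing uses only an initial segment of the extenders, but its length is again a local repeat point, so the later extenders can be applied to its conditions too. With their labels we show that every stationary set is split by all but fewer than $\lambda$ of the sets $X_\gamma$.

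The forcing is a variant of C. Merimovich's extender based Magidor--Radin forcing \cite{Me1,Me2}. Since we add labels and simplify the bookkeeping, we prove all the properties that we need. Subsections \ref{sub-def} and \ref{sub-prikry} adapt Merimovich's arguments, which extend those of Radin, and Subsection \ref{sub-gen} adapts \cite{BNGi}. The main new argument is in Subsection \ref{sub-stat}.

\section{Forcing $\rk=\theta$ and $\uk=\lambda$ from a strong embedding}

This section proves Theorem \ref{thm-forcing}, using Theorem \ref{thm-zfc} in its last step. Fix $\kappa,\theta,\lambda,j$ as in the statement. We write $q\le p$ when $q$ is the stronger condition.

\subsection{The forcing $\po$}\label{sub-def}

The role of extender sequences will be played by \emph{systems}. A system is a tuple $w=\la\kappa(w),\ell(w),x(w),F^w\ra$, consisting of an inaccessible cardinal, a length, a label and a family of filters. Systems are defined by recursion on $\kappa(w)$, together with the objects that their filters measure.

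Let $\alpha$ be inaccessible and let $d$ be a set of at most $\alpha$ ordinals. The set $\OB_\alpha(d)$ of \emph{objects} consists of the pairs $\nu=\la w,\pi\ra$, where $w\in V_\alpha$ is a system and $\pi$ is an injective partial function from $d$ to $\ell(w)+1$ of size at most $\kappa(w)$. Thus $|\OB_\alpha(d)|\le\alpha$. We treat $\nu$ as the function $\pi$, and write $w(\nu),\kappa(\nu),\ell(\nu),x(\nu),F^\nu$ for $w$ and its components. A restriction $\nu\uhr e$ keeps the same system. Put
\[
\act(\nu)=\{\gamma\in\dom\nu\mid \nu(\gamma)<\ell(\nu)\},\qquad \im(\nu)=\nu[\act(\nu)].
\]
We say that $\nu$ is \emph{above} a set $y$ if $y\in V_{\kappa(\nu)}$, and write $\mu<\nu$ if $\nu$ is above $w(\mu)$.

If $\mu\in\OB_{\kappa(\nu)}(e)$ and $e\subseteq\ell(\nu)$, then $\mu\circ\nu$ is the object with system $w(\mu)$ and the composite function. Its domain is contained in $\act(\nu)$. For $f:d\to V_\alpha$ and $A\subseteq\OB_\alpha(d)$ let
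\begin{align*}
f\dn\nu&=\{\la\nu(\gamma),f(\gamma)\ra\mid\gamma\in\act(\nu)\},\\
A\dn\nu&=\{\mu\in\OB_{\kappa(\nu)}(\im(\nu))\mid\mu\circ\nu\in A\},\\
(f\up\nu)(\gamma)&=
\begin{cases}
\la\kappa(\nu),\nu(\gamma),\emptyset\ra&\text{if }\gamma\in\act(\nu),\\
\la\kappa(\nu),\nu(\gamma),f(\gamma)\ra&\text{if }\gamma\in\dom\nu\setminus\act(\nu),\\
f(\gamma)&\text{if }\gamma\in d\setminus\dom\nu.
\end{cases}
\end{align*}
We say that $\nu$ \emph{fits} $\la f,A\ra$ if $f[\dom\nu]\subseteq V_{\kappa(\nu)}$ and $A\dn\nu\in F^\nu(\im(\nu))$. For $e\supseteq d$, the \emph{pullback} of $A$ to $e$ is $\{\nu\in\OB_\alpha(e)\mid\nu\uhr d\in A\}$.

\begin{definition}
A \emph{system on $\alpha$} is a tuple $\la\alpha,\ell,x,F\ra$, where $\ell$ is an ordinal, $x\subseteq\ell$, and $F$ assigns to each $d\in[\ell]^{\le\alpha}$ a possibly improper filter $F(d)$ on $\OB_\alpha(d)$, so that:
\begin{enumerate}
\item[(S1)] for $d\subseteq e$, a set $A\subseteq\OB_\alpha(d)$ is in $F(d)$ iff its pullback is in $F(e)$;
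\item[(S2)] $\{\nu\mid\kappa(\nu)>\beta\}\in F(d)$ for every $\beta<\alpha$;
\item[(S3)] if $f:d\to V_\alpha$ and $A\in F(d)$, then $\{\nu\mid\nu\text{ fits }\la f,A\ra\}\in F(d)$.
\end{enumerate}
\end{definition}

A \emph{block} is a triple $b=\la w,f,A\ra$, where $w$ is a system, $f:d\to V_{\kappa(w)}$ for some $d\in[\ell(w)]^{\le\kappa(w)}$, and $A\in F^w(d)$. We write $\kappa(b),d^b,f^b,A^b$ for $\kappa(w),d,f,A$. An object $\nu$ is \emph{addable} to $b$ if $\nu\in A$ and $\nu$ fits $\la f,A\ra$. It then gives two blocks,
\[
b\dn\nu=\la w(\nu),f\dn\nu,A\dn\nu\ra,\qquad b\up\nu=\la w,f\up\nu,A\ra .
\]
If $\mu<\nu$ and $\mu$ is addable to $b$, then $\nu$ is addable to $b\up\mu$ iff it is addable to $b$. For a finite sequence $\vec\nu$ we define $f\up\vec\nu$ and $b\up\vec\nu$ by iteration.

\begin{definition}
A \emph{string} is a finite sequence of blocks $p=\la b_i\mid i<n\ra$ with $b_i\in V_{\kappa(b_{i+1})}$ whenever $i+1<n$.
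\begin{itemize}
\item A string $q=\la c_i\mid i<n\ra$ is a \emph{direct extension} of $p$, written $q\le^*p$, if for each $i$ the blocks $b_i,c_i$ have the same system, $f^{c_i}\supseteq f^{b_i}$, and $\nu\uhr d^{b_i}\in A^{b_i}$ for every $\nu\in A^{c_i}$ above $p\uhr i$.
\item If $\nu$ is addable to $b_i$ and above $p\uhr i$, then \emph{adding} $\nu$ to $b_i$ means replacing $b_i$ by the two blocks $b_i\dn\nu,\ b_i\up\nu$.
\item $q\le p$ if $q$ is obtained from $p$ by finitely many steps of these two kinds.
\end{itemize}
\end{definition}

We write a nonempty string as $p=s^p\fr b^p$, where $b^p$ is the last block and $s^p$ is the \emph{stem}, and we write $d^p,f^p,A^p$ for the data of $b^p$. A \emph{top extension} is a direct extension with the same stem. The result of adding an increasing sequence $\vec\nu$ to the last block, one object at a time, is $p_{\vec\nu}$. For a string $t$ let $\kappa(t)=\kappa(b^t)$, with $\kappa(\emptyset)=\omega$.

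Two strings with the same systems, whose corresponding functions are compatible, have a common direct extension by (S1). Also, a step made in a block depends on the preceding blocks only through the system of the last of them. This gives the usual factorization:
\begin{itemize}
\item[$(*)$] Every extension of $s\fr r$ has the form $s'\fr r'$ with $s'\le s$. If $s''\le s'$, then $s''\fr r'$ extends both $s'\fr r'$ and $s''\fr r$.
\end{itemize}

\begin{lemma}\label{lem-commute}
\begin{enumerate}
\item Suppose that $q\le^*p$ and $\nu$ can be added to a block $c$ of $q$. Then $\nu\uhr d^b$ can be added to the corresponding block $b$ of $p$, and the first result is a direct extension of the second.
\item Let $\nu$ be addable to $b$ and $\mu\in\OB_{\kappa(\nu)}(\im(\nu))$. Then $\mu$ is addable to $b\dn\nu$ iff $\mu'=\mu\circ\nu$ is addable to $b$. In that case
\[
(b\dn\nu)\dn\mu=b\dn\mu',\qquad (b\dn\nu)\up\mu=(b\up\mu')\dn\nu,\qquad b\up\nu=(b\up\mu')\up\nu .
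\]
\item If $p_{\vec\mu\fr\la\nu\ra}$ is defined and $\dom\mu\subseteq\act(\nu)$ for all $\mu$ in $\vec\mu$, then $p_{\vec\mu\fr\la\nu\ra}\le p_{\la\nu\ra}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\nu'=\nu\uhr d^b$. If $\mu\in A^c\dn\nu$ is above the preceding blocks, then
\[
(\mu\uhr\im(\nu'))\circ\nu'=(\mu\circ\nu)\uhr d^b\in A^b ,
\]
so $\mu\uhr\im(\nu')\in A^b\dn\nu'$. By (S1) and (S2), $A^b\dn\nu'\in F^\nu(\im(\nu'))$. The other requirements are immediate.

(2) We have $\im(\mu')=\im(\mu)$ and $(f\dn\nu)[\dom\mu]=f[\dom\mu']$, and $(A\dn\nu)\dn\mu=A\dn\mu'$ because composition is associative. This gives the equivalence, and the first two equations follow from the definitions. The third holds because $\dom\mu'\subseteq\act(\nu)$, and $\up\nu$ overwrites the values on $\act(\nu)$.

(3) Every member of $\vec\mu$ is a composite with $\nu$. By (2) we can insert these objects in increasing order, each time adding to the block at $\kappa(\nu)$.
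\end{proof}

\begin{lemma}\label{lem-normal}
Let $q\le p=s\fr b$. There is a unique sequence $\vec\nu=\seq(q,p)$ such that $q\le^*(s'\fr b)_{\vec\nu}$ for some $s'\le s$.

If $r\le q$, then $\seq(r,p)$ is obtained from $\seq(q,p)$ by inserting, immediately before each member $\nu$, finitely many objects of the form $\mu\circ\nu$, and then appending the restrictions to $d^p$ of the members of $\seq(r,q)$.
\end{lemma}

\begin{proof}
Existence is proved by induction on the number of steps from $p$ to $q$. A direct extension, or a step inside $s'$, does not change $\vec\nu$. Suppose an object is added to a later block. By Lemma \ref{lem-commute}(1), a restriction $\mu$ of it can be added to the corresponding block of $(s'\fr b)_{\vec\nu}$. If this is the last block, we append $\mu$ to $\vec\nu$. If it is the block created by $\nu$, we insert $\mu\circ\nu$ before $\nu$, by Lemma \ref{lem-commute}(2). Given uniqueness, the same analysis proves the second assertion: pass from $q$ to $r$ by extending the stem, adding $\seq(r,q)$, and taking a direct extension.

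For uniqueness, note that $q$ displays the systems of the members of $\vec\nu$. Let $\vec\nu=\vec\mu\fr\la\nu\ra$, $\alpha=\kappa(\nu)$ and $g=f^p\up\vec\mu$. The function $g\up\nu=f^q\uhr d^p$ is known, and for $\gamma\in d^p$,
\[
\gamma\in\dom\nu\iff f^p(\gamma)\in V_\alpha\text{ and }(g\up\nu)(\gamma)\notin V_\alpha .
\]
So $g\up\nu$ determines $\nu$, and it determines $g$ outside $\act(\nu)$. For $\gamma\in\act(\nu)$, the value $g(\gamma)$ is found at the coordinate $\nu(\gamma)$ of the block of $q$ at $\alpha$. Thus $g$ is known, and we continue downwards.
\end{proof}

For $q\le p$ let
\[
q|p=s^q\fr(b^p\up\seq(q,p)).
\]
Then $q$ is a top extension of $q|p$, and $q|p\le p$. The last block of $q|p$ has the function $f^q\uhr d^p$ and the set $A^p$. We call $q$ a \emph{plain extension} of $p$ if $q=q|p$, that is, if $d^q=d^p$ and $A^q=A^p$.

\medskip
We turn to the systems on $\kappa$, and write $\OB(d)$ for $\OB_\kappa(d)$. The labels come from a classical diagonalization in the style of Sierpi\'nski. Enumerate $[\lambda]^\lambda$ as $\la Z_\eta\mid\eta<\lambda^+\ra$. For $\lambda\le\tau<\lambda^+$ choose $x_\tau\subseteq\lambda$ such that
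\begin{equation}\label{eq-labels}
Z_\eta\cap x_\tau\ne\emptyset\quad\text{and}\quad Z_\eta\setminus x_\tau\neq\emptyset\qquad\text{for all }\eta<\tau .
\end{equation}
To do so, list these sets in order type $\lambda$ and pick two new points from each. Let $x_\tau=\emptyset$ for $\tau<\lambda$.

By recursion on $\tau<\lambda^+$ define
\begin{align*}
F_\tau(d)&=\textstyle\bigcap_{\sigma<\tau}E_\sigma(d)&&(d\in[\tau]^{\le\kappa}),\\
w_\tau&=\la\kappa,\tau,x_\tau,F_\tau\ra,\\
m_\tau(d)&=\big\la w_\tau,\{\la j(\gamma),\gamma\ra\mid\gamma\in d,\ \gamma\le\tau\}\big\ra&&(d\in[\lambda^+]^{\le\kappa}),\\
E_\tau(d)&=\{A\subseteq\OB(d)\mid m_\tau(d)\in j(A)\}&&(d\in[\lambda^+]^{\le\kappa}).
\end{align*}
Here $F_0(\emptyset)$ is the improper filter.

\begin{lemma}\label{lem-systems}
Each $w_\tau$ is a system, and each $E_\tau(d)$ is a $\kappa$-complete ultrafilter. For $f:d\to V_\kappa$ and $A\subseteq\OB(d)$,
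\begin{equation}\label{eq-down}
j(f)\dn m_\tau(d)=f\uhr\tau,\qquad j(A)\dn m_\tau(d)=A\cap\OB(d\cap\tau).
\end{equation}
If $A\in E_\sigma(d)$ for all $\sigma<\tau$, then $m_\tau(d)$ fits $\la j(f),j(A)\ra$.
\end{lemma}

\begin{proof}
We use induction on $\tau$. For $\sigma<\tau$ and $d\subseteq e$ we have $m_\sigma(e)\uhr j(d)=m_\sigma(d)$ and $\kappa(m_\sigma(d))=\kappa$. This gives (S1) and (S2) for $w_\tau$. The last assertion of the lemma, for the ordinals $\sigma<\tau$, gives (S3).

By GCH, $w_\tau\in H(\lambda^+)$. So $w_\tau$ is a system in $M$, of rank below $j(\kappa)$. Since ${}^\kappa M\subseteq M$, we get $m_\tau(d)\in j(\OB(d))$, and $E_\tau(d)$ is a $\kappa$-complete ultrafilter.

We have $j(f)(j(\gamma))=f(\gamma)\in V_\kappa$ for $\gamma\in d$. If $\mu\in\OB(d\cap\tau)$, then $|\dom\mu|<\kappa$, so $\mu\circ m_\tau(d)=j(\mu)$. This proves \eqref{eq-down}. Finally, $m_\sigma(d)=m_\sigma(d\cap\tau)$ for $\sigma<\tau$. Hence $A\in E_\sigma(d)$ iff $A\cap\OB(d\cap\tau)\in E_\sigma(d\cap\tau)$, and the last assertion follows.
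\end{proof}

For $0<\eta<\lambda^+$, let $\po_\eta$ be the set of strings whose last system is $w_\eta$, ordered by $\le$. This forcing has size at most $\lambda$, and is the same in $V$ and in $M$. It is $\kappa^{++}$-c.c.\ by the $\Delta$-system lemma, since stems lie in $V_\kappa$, and conditions with the same stem and compatible functions are compatible.

It remains to choose the length. The next notion is from \cite{BNGi}.

\begin{definition}
An ordinal $0<\delta<\lambda^+$ is a \emph{local repeat point} if $F_\delta(d)\subseteq E_\tau(d)$ for all $d\in[\delta]^{\le\kappa}$ and all $\tau<\lambda^+$.
\end{definition}

Let $\Sigma(d,A)=\{\tau<\lambda^+\mid A\in E_\tau(d)\}$. For $\eta<\lambda^+$ there are at most $\lambda$ pairs $\la d,A\ra$ with $d\subseteq\eta$. Choose $\eta^*<\lambda^+$ above the minimum of each of the corresponding sets $\Sigma(d,A)$ which is nonempty, and above the supremum of each one which is bounded. Every closure point of $\eta\mapsto\eta^*$ of cofinality greater than $\kappa$ is a local repeat point.

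Fix an increasing sequence $\la\delta_i\mid i<\theta\ra$ of such closure points above $\lambda$, and let
\[
\rho=\sup_{i<\theta}\delta_i,\qquad \po=\po_\rho .
\]
Then $\rho<\lambda^+$ is a closure point of cofinality $\theta$. So $\rho$ is a local repeat point, and for $d\in[\rho]^{\le\kappa}$ and $A\subseteq\OB(d)$,
\begin{equation}\label{eq-unbounded}
\sup(\Sigma(d,A)\cap\rho)=\rho\ \Longrightarrow\ \sup\Sigma(d,A)=\lambda^+ .
\end{equation}

\subsection{The Prikry property}\label{sub-prikry}

In this subsection we work with $\po_\eta$ for an arbitrary $0<\eta<\lambda^+$. Note that a condition has at most $\kappa$ plain extensions.

Call $A\subseteq\OB(d)$ \emph{tidy} if for each $\alpha<\kappa$, fewer than $\kappa$ of its members have their system in $V_\alpha$. Then every member of $j(A)$ whose system is in $V_\kappa$ equals $j(\mu)$ for some $\mu\in A$. Write $d$ as an increasing continuous union of sets $d_\alpha$, $\alpha<\kappa$, of size less than $\kappa$. The set $\{\nu\mid\dom\nu\subseteq d_{\kappa(\nu)}\}$ is tidy and belongs to every $E_\tau(d)$. A condition $p$ is \emph{tidy} if $A^p$ is, and this can always be arranged by shrinking $A^p$.

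\begin{lemma}\label{lem-diag}
Let $p$ be tidy, and let $B_q\in E_\tau(d^p)$ for each plain extension $q$ of $p$. Then
\[
\triangle_qB_q=\{\nu\mid\nu\in B_q\text{ whenever }\nu\text{ is above }s^q\}\in E_\tau(d^p).
\]
\end{lemma}

\begin{proof}
A plain extension is determined by its stem and its sequence. By tidiness, every plain extension of $j(p)$ with stem in $V_\kappa$ is therefore some $j(q)$, and $m_\tau(d^p)\in j(B_q)$.
\end{proof}

\begin{lemma}\label{lem-capture}
Let $D_y\subseteq\po_\eta$, $y<\kappa$, be closed under top extensions. Every condition $p$ has a tidy top extension $p^*$ such that, whenever $q\le p^*$, $y<\kappa(s^q)$ and $q\in D_y$, also $q|p^*\in D_y$.
\end{lemma}

\begin{proof}
We build an increasing continuous sequence $\la f_\xi\mid\xi\le\kappa\ra$ of functions of size at most $\kappa$, with $f_0=f^p$. To obtain $f_{\xi+1}$, go through the $\kappa$ triples $\la\vec\nu,t,y\ra$, where $\vec\nu$ is a finite sequence from $\OB(\dom f_\xi)$, $t$ is a stem and $y<\kappa$, taking unions at limits. Let $g$ be the function built when a triple is reached. If there is a block $c$ with $f^c\supseteq g\up\vec\nu$ and $t\fr c\in D_y$, choose one, and extend $g$ by the values of $f^c$ outside $\dom g$.

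Let $f^*=f_\kappa$. Every finite sequence $\vec\nu$ from $\OB(\dom f^*)$ was treated, since objects have domains of size less than $\kappa$. Any block $c$ chosen for $\la\vec\nu,t,y\ra$ satisfies $f^c\subseteq f^*\up\vec\nu$.

Let $p'$ be a tidy top extension of $p$ with function $f^*$. For a plain extension $r$ of $p'$ and $y<\kappa(s^r)$, take a block $c$ chosen for $\la\seq(r,p'),s^r,y\ra$, if there is one, and pull $A^c$ back to $\dom f^*$. Let $B_r$ be the intersection of these fewer than $\kappa$ sets. Obtain $p^*$ from $p'$ by intersecting $A^{p'}$ with $\triangle_rB_r$.

Given $q$ and $y$ as in the statement, $b^q$ witnesses that a block was chosen for $\la\seq(q,p'),s^q,y\ra$. Let $c$ be the one used for $B_{q|p'}$. Then $q|p^*$ is a top extension of $s^q\fr c\in D_y$.
\end{proof}

For $q=t\fr b$ and $D\subseteq\po_\eta$, let $Y(q,D)$ be the set of those $\nu$ for which $q_{\la\nu\ra}$ is defined and has a direct extension in $D$ of the form $t\fr a\fr(b\up\nu)$. Lemma \ref{lem-normal} gives the following.
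\begin{itemize}
\item[$(**)$] Let $t\fr a\fr c\in D$ be a plain extension of $p$ with sequence $\vec\mu\fr\la\nu\ra$, where $a$ and $c$ are blocks. Then $q=t\fr(b^p\up\vec\mu)$ is a plain extension of $p$ with sequence $\vec\mu$, and $\nu\in Y(q,D)$.
\end{itemize}

\begin{lemma}\label{lem-one}
Let $D$ be open, and suppose that $Y(q,D)\in E_\tau(d^q)$ for some $\tau<\eta$. Then $q$ has a top extension below which $D$ is dense.
\end{lemma}

\begin{proof}
Let $q=t\fr\la w_\eta,f,A\ra$, $d=d^q$ and $Y=Y(q,D)$. For $\nu\in Y$ choose a witnessing block $a(\nu)$, and let $r(\nu)\in D$ be the resulting condition. Put
\[
\la w_\tau,g,B\ra=j(a)(m_\tau(d)),\qquad e=\dom g .
\]
Then $e\subseteq\tau$ and $g\supseteq f\uhr\tau$. Let $d'=d\cup e\cup\{\tau\}$, so that $d'\cap\tau=e$, and extend $f\cup g$ to a function $f':d'\to V_\kappa$. We define three subsets of $\OB(d')$.
\begin{itemize}
\item $A_0$ is a tidy subset of $\{\nu\in B\mid\nu\uhr d\in A\}$ which belongs to $E_\sigma(d')$ for all $\sigma<\tau$.
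\item $A_1$ is the set of $\nu$ such that $\nu\uhr d\in Y$, $\tau\in\dom\nu$, $\act(\nu)\subseteq e$,
\[
a(\nu\uhr d)=\la w(\nu),f'\dn\nu,B\dn\nu\ra,
\]
and $\dom\mu\subseteq\act(\nu)$ for every $\mu<\nu$ in $A_0$.
\item $A_2$ is the set of $\nu$ such that $\nu\uhr d\in A$, $\tau\in\dom\nu$, and $A_1\dn\nu$ meets every member of $F^\nu(\im(\nu))$.
\end{itemize}
By \eqref{eq-down} and the tidiness of $A_0$, we have $A_1\in E_\tau(d')$. For $\tau<\sigma<\eta$, \eqref{eq-down} gives $j(A_1)\dn m_\sigma(d')\in E_\tau(d'\cap\sigma)$, and hence $A_2\in E_\sigma(d')$. So, with $A'=A_0\cup A_1\cup A_2$, the string $q'=t\fr\la w_\eta,f',A'\ra$ is a top extension of $q$.

Let $r\le q'$. By extending $r$ we can arrange that $\seq(r,q')$ begins with $\vec\mu\fr\la\nu\ra$, where $\vec\mu$ is from $A_0$ and $\nu\in A_1$. Indeed, if the whole sequence is from $A_0$, add to the last block an object whose restriction to $d'$ is in $A_1$. Otherwise let $\nu'$ be the first member outside $A_0$. If $\nu'\in A_1$ we are done. If $\nu'\in A_2$, then by (S1)--(S3) we can add to the block of $r$ at $\kappa(\nu')$ an object whose restriction to $\im(\nu')$ is in $A_1\dn\nu'$. This inserts a member of $A_1$ immediately before $\nu'$.

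By Lemma \ref{lem-commute}(3), $r\le q'_{\vec\mu\fr\la\nu\ra}\le q'_{\la\nu\ra}$. No object of the form $\mu\circ\nu$ has $\tau$ in its domain, so $A'\dn\nu=A_0\dn\nu\subseteq B\dn\nu$. Therefore $q'_{\la\nu\ra}\le^*r(\nu\uhr d)$, and $r\in D$.
\end{proof}

\begin{proposition}\label{prop-prikry}
For every $p\in\po_\eta$ and every sentence $\varphi$ of the forcing language, there is $r\le p$ which decides $\varphi$ and has $\seq(r,p)=\emptyset$.
\end{proposition}

\begin{proof}
Let $D_0$ and $D_1$ be the sets of conditions forcing $\neg\varphi$ and $\varphi$ respectively, and take $p^*$ from Lemma \ref{lem-capture}. Call a set \emph{null} if it belongs to no $E_\tau(d^{p^*})$ with $\tau<\eta$. Use Lemma \ref{lem-diag} to shrink $A^{p^*}$ to a set $A\in F_\eta(d^{p^*})$ with the following property: if $q$ is a plain extension of $p^*$ and $Y(q,D_i)$ is null, then $A\cap Y(q,D_i)=\emptyset$.

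Some extension of the shrunken condition lies in some $D_i$. By the choice of $p^*$, there is then a plain extension of $p^*$ in $D_i$ whose sequence consists of members of $A$. Take one with the shortest possible sequence, and suppose that this sequence is $\vec\mu\fr\la\nu\ra$. For $q$ as in $(**)$ we have $\nu\in A\cap Y(q,D_i)$, so $Y(q,D_i)$ is not null. By Lemma \ref{lem-one}, $q$ has a top extension in $D_i$, and hence $q\in D_i$ by the choice of $p^*$. This contradicts minimality, so the sequence is empty.
\end{proof}

A function $h:\kappa\to\kappa$ is \emph{regressive} if $h(\alpha)<\alpha$ for all $\alpha\ge2$. Let $\dot h$ be a name for such a function. We say that $p$ \emph{reduces} $\dot h$ if for every $q\le p$ with nonempty stem there is $t\le s^q$ such that $t\fr b^q$ decides $\dot h(\kappa(t))$. This property passes to extensions of $p$. To reduce a name for a subset of $\kappa$ means to reduce its characteristic function.

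\begin{lemma}\label{lem-reduce}
The conditions which reduce $\dot h$ are dense. Moreover, $\po_\eta$ preserves $\kappa^+$.
\end{lemma}

\begin{proof}
Let $D_y$ be the set of $q$ which decide ``$\dot h(\kappa(s^q))=y$''. Below a given condition take $p^*$ as in Lemma \ref{lem-capture}. Let $q=t\fr c\le p^*$ have nonempty stem $t$, and put $\alpha=\kappa(t)$. Some extension $t_1\fr r$ of $q$, with $t_1\le t$, forces $\dot h(\alpha)=y$ for some $y<\alpha$. By Proposition \ref{prop-prikry} there is $t_2\le t_1$ such that $t_2\fr c$ has a top extension in $D_y$. Then $(t_2\fr c)|p^*\in D_y$, and so $t_2\fr c\in D_y$. The decision is positive, since by $(*)$ the condition $t_2\fr r$ extends both $t_2\fr c$ and $t_1\fr r$.

Next let $\dot g$ name a function from $\kappa$ to the ordinals, and apply Lemma \ref{lem-capture} to the sets of conditions deciding $\dot g(y)$. Every value of $\dot g$ which is possible below $p^*$ is forced by a plain extension of $p^*$. So $p^*$ forces the range of $\dot g$ into a ground model set of size $\kappa$.
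\end{proof}

\subsection{Generating sets at the local repeat points}\label{sub-gen}

Let $G\subseteq\po$ be generic. Let $C$ be the set of ordinals $\kappa(b)$, for blocks $b$ in stems of members of $G$. For $p\in G$ put $C_p=C\setminus(\kappa(s^p)+1)$. Given $\alpha\in C_p$, take $q\le p$ in $G$ with a block at $\alpha$, and let $\nu^p_\alpha$ be the member $\nu$ of $\seq(q,p)$ with $\kappa(\nu)=\alpha$. By Lemma \ref{lem-normal} this does not depend on $q$, and
\begin{equation}\label{eq-cohere}
\nu^q_\alpha\uhr d^p=\nu^p_\alpha\qquad\text{for }q\le p\text{ in }G\text{ and }\alpha\in C_q .
\end{equation}
For $Y\subseteq\OB(d^p)$ let $C_p(Y)=\{\alpha\in C_p\mid\nu^p_\alpha\in Y\}$.

\begin{lemma}\label{lem-club}
Let $p\in G$.
\begin{enumerate}
\item If $Y\in E_\tau(d^p)$ for some $\tau<\lambda^+$, then $C_p(Y)$ is unbounded in $\kappa$.
\item If $\delta\in d^p$, then $\{\alpha\in C_p\mid\delta\in\dom\nu^p_\alpha\}$ is closed and unbounded.
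\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q\le p$ and $\beta<\kappa$. The objects addable to $b^q$ above $s^q$ and $\beta$ form a set in $F_\rho(d^q)\subseteq E_\tau(d^q)$. So one of them restricts to a member of $Y$, and (1) follows by density.

(2) Unboundedness follows from (1) with $\tau=\delta$. To see that $C$ is closed, suppose that a condition has no block at a limit ordinal $\alpha<\kappa$, and let $b$ be its first block with $\kappa(b)>\alpha$. By (S2) we may shrink $A^b$ to objects with $\kappa(\nu)>\alpha$. By $(*)$ and Lemma \ref{lem-normal}, the result forces that $C\cap\alpha$ is bounded in $\alpha$.

Now let $\alpha<\kappa$ be a limit point of the set in (2). Then $\alpha\in C_p$, so some $q\le p$ in $G$ has a block at $\alpha$. For $\beta\in C$ between the preceding block of $q$ and $\alpha$, Lemma \ref{lem-normal} shows that $\nu^p_\beta$ has the form $\mu\circ\nu^p_\alpha$. Hence $\delta\in\dom\nu^p_\alpha$.
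\end{proof}

\begin{lemma}\label{lem-measure}
Let $\delta\le\rho$ be a local repeat point. Suppose that $p\in\po$ reduces $\dot h$ and $d^p\subseteq\delta$. Then there are $r\le p$ with $d^r\subseteq\delta$, and $Y\in E_\delta(d^r)$, such that $r$ forces $\dot h$ to be constant on $C_r(Y)$. If $\dot h$ is a characteristic function, we may also require that $\seq(r,p)=\emptyset$.
\end{lemma}

\begin{proof}
For $r\in\po$ with $d^r\subseteq\delta$, let $r^\delta$ be the result of replacing its last system $w_\rho$ by $w_\delta$. As $\delta$ is a local repeat point, $r\mapsto r^\delta$ is an isomorphism of this part of $\po$ onto $\po_\delta$. By Lemma \ref{lem-systems},
\[
j(r)_{\la m_\delta(d^r)\ra}=r^\delta\fr c_r,\qquad\text{where }c_r=j(b^r)\up m_\delta(d^r).
\]
If $r\le p$, then $f^r$ and $f^p$ disagree at fewer than $\kappa$ points. So $j(f^r)$ and $j(f^p)$ disagree only inside $j[d^p]$, where their values are overwritten. It follows that $r^\delta\fr c_r\le^*r^\delta\fr c_p$.

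For $\xi<\kappa$, let $D_\xi$ be the set of $t\in\po_\delta$ such that, in $M$, the condition $t\fr c_p$ forces $j(\dot h)(\kappa)=\xi$. Since $j(p)$ reduces $j(\dot h)$, the union of these open sets is dense below $p^\delta$. Choose $r\le p$ and $\xi$ with $r^\delta\in D_\xi$.

If $\dot h$ is a characteristic function, choose $r$ instead by applying Proposition \ref{prop-prikry} in $\po_\delta$ to $p^\delta$ and the sentence ``the generic filter meets $D_1$''. Then $\seq(r,p)=\emptyset$, and $D_\xi$ is dense below $r^\delta$ for some $\xi<2$. By $(*)$, $r^\delta\in D_\xi$.

In either case we may assume that $r$ is tidy. Let $Y$ be the set of $\nu$ such that $r_{\la\nu\ra}$ is defined and forces $\dot h(\kappa(\nu))=\xi$, and $\dom\mu\subseteq\act(\nu)$ for every $\mu<\nu$ in $A^r$. Then $Y\in E_\delta(d^r)$. For the last clause, use tidiness and $\act(m_\delta(d^r))=j[d^r]$.

Suppose that $r\in G$ and $\nu=\nu^r_\alpha\in Y$. Then $r_{\vec\mu\fr\la\nu\ra}\in G$ for some $\vec\mu$. By Lemma \ref{lem-commute}(3), $r_{\la\nu\ra}\in G$, and so $\dot h^G(\alpha)=\xi$.
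\end{proof}

\begin{proposition}\label{prop-measurable}
$\kappa$ is measurable in $V[G]$.
\end{proposition}

\begin{proof}
By \eqref{eq-cohere} and Lemma \ref{lem-club}, the sets $C_p(Y)$ with $p\in G$ and $Y\in E_\rho(d^p)$ generate a proper filter $U$ which contains all final segments of $\kappa$. By Lemmas \ref{lem-reduce} and \ref{lem-measure}, with $\delta=\rho$, every regressive function is constant on a member of $U$. In particular, every partition of $\kappa$ indexed by an ordinal below $\kappa$ has a piece in $U$. So $\kappa$ is regular and $U$ is a $\kappa$-complete uniform ultrafilter.
\end{proof}

For $\delta<\rho$, say that an object $\nu$ is \emph{marked by $\delta$} if $\delta\in\dom\nu$ and $\nu(\delta)=\ell(\nu)$. If $\delta\in d$, then the set of objects marked by $\delta$ belongs to $E_\tau(d)$ exactly when $\tau=\delta$. Choose $p\in G$ with $\delta\in d^p$, and let
\[
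k_\delta=\{\alpha\in C_p\mid\nu^p_\alpha\text{ is marked by }\delta\}.
\]
This set is unbounded by Lemma \ref{lem-club}. By \eqref{eq-cohere}, a different choice of $p$ changes it only on a bounded set.

\begin{proposition}\label{prop-generating}
Let $X\subseteq\kappa$ be in $V[G]$. For all sufficiently large $i<\theta$, the set $X$ does not split $k_{\delta_i}$.
\end{proposition}

\begin{proof}
Take $p\in G$ which reduces a name $\dot X$ for $X$. For all large $i$, the ordinal $\delta=\delta_i$ satisfies $d^p\subseteq\delta$. We show that every $q\le p$ has an extension which forces that $\dot X$ does not split $k_\delta$. Let
\[
q_0=s^q\fr\la w_\rho,\ f^q\uhr\delta,\ \{\nu\uhr\delta\mid\nu\in A^q\}\ra .
\]
Then $q\le^*q_0\le^*q|p$, so $q_0$ reduces $\dot X$. Apply Lemma \ref{lem-measure} to $q_0$, obtaining $r$ and $Y$ with $\seq(r,q_0)=\emptyset$. Thus $s^r\le s^q$, and $f^r\cup f^q$ is a function. Extend it to a function $f:d\to V_\kappa$, where $d=d^r\cup d^q\cup\{\delta\}$.

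Let $A$ be the set of $\nu\in\OB(d)$ such that $\nu\uhr d^q\in A^q$, $\nu\uhr d^r\in A^r$, and $\nu\uhr d^r\in Y$ if $\nu$ is marked by $\delta$. Since $Y\in E_\delta(d^r)$, we have $A\in F_\rho(d)$. The condition $s^r\fr\la w_\rho,f,A\ra$ extends both $q$ and $r$, and by \eqref{eq-cohere} it forces $k_\delta\subseteq^*C_r(Y)$. So it is as required.
\end{proof}

\subsection{Splitting the stationary sets}\label{sub-stat}

We first show that a stationary set is seen by cofinally many of the extenders. For a name $\dot S$ for a subset of $\kappa$, let
\[
D_{\dot S}=\{q\in\po\mid q\Vdash\kappa(s^q)\in\dot S\}.
\]

\begin{lemma}\label{lem-stationary}
Suppose that $p$ reduces $\dot S$ and forces that $\dot S$ is stationary. Then there is $q\le p$ such that $Y(q,D_{\dot S})\in E_\tau(d^q)$ for unboundedly many $\tau<\lambda^+$.
\end{lemma}

\begin{proof}
We may assume that $p$ is tidy. Put $d=d^p$, and suppose that no plain extension of $p$ works. There are at most $\kappa$ of them, and $\cf\rho>\kappa$. So by \eqref{eq-unbounded} there is $\delta<\rho$ such that $Y(q,D_{\dot S})\notin E_\tau(d)$ for all plain extensions $q$ of $p$ and all $\tau\in[\delta,\rho)$.

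Let $A$ be the set of $\nu\in\OB(d\cup\{\delta\})$ such that $\nu\uhr d\in A^p$ and, if $\delta\in\dom\nu$, then $\nu\uhr d\notin Y(q,D_{\dot S})$ for every plain extension $q$ of $p$. For $\tau<\delta$ we have $A\in E_\tau(d\cup\{\delta\})$, because $j(\delta)$ is not in the domain of $m_\tau(d\cup\{\delta\})$. For $\delta\le\tau<\rho$ the same follows from Lemma \ref{lem-diag}, since all members of $Y(q,D_{\dot S})$ are above $s^q$. So $p$ has a top extension $p'$ with $A^{p'}=A$.

The condition $p'$ forces that $\dot S$ meets the club of Lemma \ref{lem-club}(2). Hence there are $r\le p'$ and a member $\nu$ of $\seq(r,p')$ such that $\delta\in\dom\nu$ and $r\Vdash\kappa(\nu)\in\dot S$. Write $r=t\fr r'$, where $\kappa(t)=\kappa(\nu)$. Let $\vec\nu$ be the initial segment of $\seq(r,p)$ which ends with $\nu\uhr d$, and let $c=b^p\up\vec\nu$. Then $r\le t\fr c\le p$.

Since $p$ reduces $\dot S$, there is $t'\le t$ such that $t'\fr c$ decides ``$\kappa(\nu)\in\dot S$''. By $(*)$ this condition is compatible with $r$, so $t'\fr c\in D_{\dot S}$. It is a plain extension of $p$, and by Lemma \ref{lem-normal} its sequence still ends with $\nu\uhr d$. Now $(**)$ gives a plain extension $q$ of $p$ with $\nu\uhr d\in Y(q,D_{\dot S})$. This contradicts $\nu\in A$.
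\end{proof}

For $\gamma<\lambda$, say that an object $\nu$ \emph{accepts} $\gamma$ if $\gamma\in\dom\nu$ and $\nu(\gamma)\in x(\nu)$. Thus, for $\gamma\in d$ and $\tau\ge\lambda$,
\begin{equation}\label{eq-accept}
m_\tau(d)\text{ accepts }j(\gamma)\iff\gamma\in x_\tau .
\end{equation}
Choose $p\in G$ with $\gamma\in d^p$, and let
\[
X_\gamma=\{\alpha\in C_p\mid\nu^p_\alpha\text{ accepts }\gamma\}.
\]
Again the choice of $p$ matters only on a bounded set.

\begin{proposition}\label{prop-split}
In $V[G]$, every stationary $S\subseteq\kappa$ is split by $X_\gamma$ for all but fewer than $\lambda$ ordinals $\gamma<\lambda$.
\end{proposition}

\begin{proof}
Suppose not. Then either $S\subseteq^*X_\gamma$ for $\lambda$ many $\gamma$, or $S\cap X_\gamma$ is bounded for $\lambda$ many $\gamma$. We treat the first case. For the second, replace ``accepts'' by ``does not accept'', and $x_\tau$ by $\lambda\setminus x_\tau$.

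Fix a name $\dot S$ for $S$. Say that a condition $q$ \emph{traps} $\gamma<\lambda$ if $\gamma\in d^q$ and $q$ forces that $\nu^q_\alpha$ accepts $\gamma$ for every $\alpha\in\dot S\cap C_q$. By \eqref{eq-cohere}, every extension of $q$ then traps $\gamma$. If $S\subseteq^*X_\gamma$, then some member of $G$ traps $\gamma$, since the stems in $G$ are unbounded in $\kappa$. So there is a condition $p_0$ which reduces $\dot S$, and forces that $\dot S$ is stationary and that $\lambda$ many ordinals are trapped by members of the generic filter.

From now on we work in $V$. For $q\in\po$ let
\[
Z(q)=\{\gamma<\lambda\mid\text{some top extension of }q\text{ traps }\gamma\}.
\]
We claim that there is $p_2\le p_0$ such that
\begin{equation}\label{eq-rich}
|Z(q)|=\lambda\quad\text{for all }q\le p_2 .
\end{equation}
The set $D_0=\{q\mid |Z(q)|<\lambda\}$ is closed under top extensions. Let $p_1\le p_0$ be given by Lemma \ref{lem-capture} for $D_0$. Let $Z^-$ be the union of the sets $Z(q)$, over the plain extensions $q$ of $p_1$ which lie in $D_0$. Then $|Z^-|<\lambda$, so some $p_2\le p_1$ traps an ordinal $\gamma_0\notin Z^-$. If $q\le p_2$, then $q$ witnesses that $\gamma_0\in Z(q|p_1)$. Hence $q|p_1\notin D_0$, and so $q\notin D_0$. This proves \eqref{eq-rich}.

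Take $q=t\fr b\le p_2$ from Lemma \ref{lem-stationary}. As $|\po|\le\lambda$, by \eqref{eq-labels} and \eqref{eq-rich} we can choose $\tau\in[\rho,\lambda^+)$ such that
\[
Y(q,D_{\dot S})\in E_\tau(d^q)\qquad\text{and}\qquad Z(q')\setminus x_\tau\ne\emptyset\ \text{ for all }q'\le q .
\]
By the first property and \eqref{eq-down}, there is a block $\la w_\tau,g,B\ra$ with $g\supseteq f^q$ such that the condition
\[
r=t\fr\la w_\tau,g,B\ra\fr\big(j(b)\up m_\tau(d^q)\big)\in j(\po)
\]
forces $\kappa\in j(\dot S)$ in $M$. Let $q'$ be a top extension of $q$ with function $g\uhr\rho$. By the second property, $q'$ has a top extension $q''=t\fr\la w_\rho,f,A\ra$ which traps some $\gamma\notin x_\tau$.

Put $m=m_\tau(\dom f)$. Since $\rho$ is a local repeat point, $A\in E_\sigma(\dom f)$ for all $\sigma\le\tau$. So $m$ is addable to the last block of $j(q'')$, and
\[
j(q'')_{\la m\ra}=t\fr\la w_\tau,f,A\ra\fr\la j(w_\rho),j(f)\up m,j(A)\ra .
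\]
This condition has the same systems as $r$. The functions $f$ and $g$ are compatible, because $g\uhr\rho\subseteq f$ and $\dom f\subseteq\rho$. Also $j(f)\up m$ extends $j(f^q)\up m_\tau(d^q)$. Therefore the two conditions have a common extension.

This extension forces that $\kappa\in j(\dot S)$ and that $\nu^{j(q'')}_\kappa=m$. Since $j(q'')$ traps $j(\gamma)$, it follows that $m$ accepts $j(\gamma)$. By \eqref{eq-accept}, $\gamma\in x_\tau$, a contradiction.
\end{proof}

We can now compute the invariants.

\begin{proof}[Proof of Theorem \ref{thm-forcing}]
By Proposition \ref{prop-measurable}, $\kappa$ is measurable in $V[G]$. Larger regular cardinals remain regular, by Lemma \ref{lem-reduce} and the $\kappa^{++}$-c.c.

By Proposition \ref{prop-generating}, $\{k_{\delta_i}\mid i<\theta\}$ is a reaping family, so $\rk\le\theta$. The same proposition shows that, given fewer than $\theta$ subsets of $\kappa$, some $k_{\delta_i}$ is split by none of them. So $\sk\ge\theta$. By \eqref{eq-RS},
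\[
\sk=\bk=\dk=\rk=\theta .
\]

Counting nice names gives $2^\kappa\le(\lambda^{\kappa^+})^V=\lambda$. For every $X\subseteq\kappa$, one of $X$ and $\kappa\setminus X$ is a stationary set which $X$ does not split. By Proposition \ref{prop-split}, $X=X_\gamma$ for fewer than $\lambda$ ordinals $\gamma$. As $\lambda$ is regular, $2^\kappa=\lambda$.

Finally, by Proposition \ref{prop-split} and the regularity of $\lambda$, any fewer than $\lambda$ stationary sets are split simultaneously by some $X_\gamma$. Theorem \ref{thm-zfc} now gives $\uk=\ik=\lambda$.
\end{proof}

\section{From $\uk<2^\kappa$ to a stationary reaping family}

We prove Theorem \ref{thm-zfc}. Step I below is in the spirit of Kanamori's work on regular and cohesive ultrafilters \cite{Ka2}, and we claim no priority for it. Step II is the least function argument of Kanamori and Ketonen \cite{Ka1}. The resulting projection onto an extension of the club filter is used in \cite{BeGo} for countably complete ultrafilters.

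\begin{proof}[Proof of Theorem \ref{thm-zfc}]
We first find a proper ideal $J$ on $\kappa$, containing the bounded sets, and a family $\mathcal B$ of $\chi$ many $J$-positive sets, such that:
\begin{enumerate}
\item[(a)] for every $J$-positive $X$ there is $B\in\mathcal B$ with $B\subseteq^*X$;
\item[(b)] $\mathcal P(\kappa)/J$ has the countable chain condition.
\end{enumerate}
If $\chi=\uk$, take an ultrafilter base of size $\chi$ and the dual ideal.

Otherwise fix a maximal independent family $\mathcal I$ of size $\chi$, and let $B_e$ be the Boolean combination given by a finite partial function $e$ from $\mathcal I$ to $2$. We use a standard localization. Call $e$ \emph{bad} if some set $X_e$ splits $B_{e'}$ for all $e'\supseteq e$. If the bad $e$ were dense, then the union of the sets $X_e\cap B_e$ over a maximal antichain of bad $e$ would split every Boolean combination, contrary to the maximality of $\mathcal I$. So some $e_0$ has no bad extension. Let $\mathcal B=\{B_e\mid e\supseteq e_0\}$, and let $J$ consist of the sets which almost contain no member of $\mathcal B$. By the choice of $e_0$, this is an ideal. Property (a) is immediate, and (b) holds because finite partial functions into $2$ have the countable chain condition.

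\medskip
\textbf{Step I.} We show that there is no sequence of $\kappa$ sets from the dual filter $J^*$ such that each $\xi<\kappa$ belongs to only finitely many terms.

Suppose there is one. Let $\mathcal T$ be the collection of all countably infinite sets $t$ such that $t\subseteq{}^\alpha2$ for some $\alpha<\kappa$. Since $|\mathcal T|=\kappa$, we may index the sequence as $\la R_t\mid t\in\mathcal T\ra$.

Fix $\xi<\kappa$, and go through the finitely many $t$ with $\xi\in R_t$, in order of non-increasing height. For each of them choose distinct $y^0_{\xi,t},y^1_{\xi,t}\in t$, neither of which is contained in a node chosen earlier. Only finitely many members of $t$ are excluded, so this is possible. The nodes chosen for $\xi$ are pairwise incomparable. For $z\in{}^\kappa2$ let
\[
Y_z=\{\xi<\kappa\mid y^1_{\xi,t}\subseteq z\text{ for some }t\text{ with }\xi\in R_t\}.
\]

Let $Z\subseteq{}^\kappa2$ be countably infinite. For large $\alpha$, the set $t=\{z\uhr\alpha\mid z\in Z\}$ belongs to $\mathcal T$. If $\xi\in R_t$, and $z_0,z_1\in Z$ extend $y^0_{\xi,t},y^1_{\xi,t}$ respectively, then $\xi\in Y_{z_1}\setminus Y_{z_0}$. So both $\bigcap_{z\in Z}Y_z$ and $\bigcap_{z\in Z}(\kappa\setminus Y_z)$ are disjoint from $R_t$, and belong to $J$.

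As $\cf\kappa>\omega$, it follows that each $B\in\mathcal B$ is split by $Y_z$ for all but finitely many $z$. Since $\chi<2^\kappa$, some $Y_z$ splits every member of $\mathcal B$. This contradicts (a).

\medskip
\textbf{Step II.} Let $\mathcal F$ be the set of non-decreasing unbounded functions from $\kappa$ to $\kappa$. It is closed under pointwise minima of fewer than $\kappa$ functions. Write $[g<f]$ for $\{\xi\mid g(\xi)<f(\xi)\}$. We claim that there are $f\in\mathcal F$ and a $J$-positive set $P$ such that
\begin{equation}\label{eq-least}
P\cap[g<f]\in J\quad\text{for all }g\in\mathcal F .
\end{equation}
Otherwise, for each $f\in\mathcal F$ the sets $[g<f]$, $g\in\mathcal F$, are predense in $\mathcal P(\kappa)/J$. By (b), countably many of them are predense. The minimum $f'$ of $f$ and the corresponding functions $g$ then satisfies $[f'<f]\in J^*$. Starting with the identity, define $f_{\alpha+1}=f_\alpha'$ for $\alpha<\kappa$, taking minima at limit stages. This sequence is pointwise non-increasing, so each $\xi$ belongs to $[f_{\alpha+1}<f_\alpha]$ for only finitely many $\alpha$. This contradicts Step I.

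Fix $f$ and $P$ as in \eqref{eq-least}, and let
\[
\mathcal R=\{f[B]\mid B\in\mathcal B,\ B\subseteq^*P\}.
\]
For every $X\subseteq\kappa$, one of $P\cap f^{-1}[X]$ and $P\setminus f^{-1}[X]$ is positive. So by (a), $\mathcal R$ is a reaping family.

Suppose that $B\subseteq^*P$ is in $\mathcal B$ and that $f[B]$ misses a club $K$. The function $g(\xi)=\sup(K\cap f(\xi))$ belongs to $\mathcal F$, and $B\subseteq^*[g<f]$. This contradicts \eqref{eq-least}. Hence $\mathcal R$ consists of stationary sets. It has size at most $\chi$, and we may enlarge it to size $\chi$.
\end{proof}

\subsection*{Open Questions}

\noindent\textbf{Question 1.} Is $\rk<\uk$ consistent with $\kappa$ supercompact?

\medskip
\noindent\textbf{Question 2.} Is $\rk<\uk<2^\kappa$ consistent with $\kappa$ measurable?\\
By \eqref{eq-RS}, such a model would answer the question in \cite{BeGo} about $\dk<\uk<2^\kappa$.

\medskip
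\noindent\textbf{Question 3.} What is the consistency strength of $\rk<\uk$ at a measurable cardinal?\\
Theorem \ref{thm-forcing} bounds it by a $(\kappa+3)$-strong cardinal.

\medskip
\noindent\textbf{Question 4.} Can $\lambda$ in Theorem \ref{thm-forcing} be singular, of cofinality greater than $\kappa$?\\
Our proof uses that a union of fewer than $\lambda$ exceptional sets from Proposition \ref{prop-split} has size less than $\lambda$.

\end{document}
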